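# Costa's Entropy-Power Inequality with Independent Messages and the Capacity Region of the Three-Receiver Gaussian Broadcast Channel with Message Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies Costa's entropy-power inequality (EPI) when the channel input is conditioned on independent messages that are not nested. A new extremal inequality compares the resulting four conditional mutual informations, all at once, with those of a six-parameter Gaussian model. The proof follows the entropy powers along the signal-to-noise ratio (SNR) and couples them at an auxiliary SNR. As an application, the capacity region of the three-receiver scalar Gaussian broadcast channel is determined for arbitrary demands and arbitrary receiver message side information. This region was previously known to within a constant gap and, for private messages, exactly in 52 of the 64 side-information configurations.

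**Index Terms:** Broadcast channel, entropy-power inequality, extremal inequality, index coding, minimum mean-square error (MMSE), receiver message side information.

## I. Introduction

Converse proofs for Gaussian broadcast problems have relied on the EPI of Shannon [1] and Stam [2] since the work of Bergmans [3]. When one summand is Gaussian, Costa [4] proved a sharper statement. Let $\mathbf Z$ be a standard Gaussian $n$-vector independent of $(V,\mathbf X)$, and put $\mathbf Y_\gamma=\sqrt\gamma\,\mathbf X+\mathbf Z$. In conditional form, Costa's EPI says that

$$\gamma\mapsto\exp\Big[\frac2n I(\mathbf X;\mathbf Y_\gamma|V)\Big]\quad\text{is concave on }[0,\infty).\tag{1}$$

Liu, Liu, Poor and Shamai [5] developed this into a converse technique. They differentiated mutual information along a path of channels by means of the MMSE, conditioned the resulting Costa inequality on an auxiliary variable, and obtained an extremal inequality that compares three degraded receivers. (Their matrix-parameter EPI requires a commutation hypothesis [6]. Only the scalar-parameter case is used here.)

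That technique handles one conditioning variable at a time, which suffices when the sets of messages held by the receivers are nested. Side information destroys the nesting. Suppose that receiver $i$ wants $W_i$ and that the weakest receiver, receiver 3, already knows $W_1$. After decoding, receiver 3 holds $(W_1,W_3)$ and receiver 2 holds $W_2$. Two conditional entropy powers must now be bounded together, using the independence of the messages on which they are conditioned. The first contribution of this paper is such a joint bound.

Fix $P>0$ and write $\mathsf C(x)=\frac12\log(1+x)$. Let $\Theta$ be the set of tuples $\theta=(K_1,K_2,K_3,\rho,\beta_2,\beta_3)$ with

$$0\le K_1\le\min\{K_2,K_3\},\qquad 0\le\rho<1,\qquad \beta_2,\beta_3\ge0,$$

such that, with $k_j=K_j-K_1$,

$$K_0:=K_1+\frac{k_2+k_3+2\rho\sqrt{k_2k_3}}{1-\rho^2}\le P,\qquad \beta_0:=\beta_2+\beta_3+\frac12\log(1-\rho^2)\ge0.\tag{2}$$

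Put $\beta_1=0$ and

$$g_i(\gamma)=\beta_i+\mathsf C(\gamma K_i),\qquad i=0,1,2,3.\tag{3}$$

**Theorem 1 (Costa's EPI with independent messages).** *Let $(V_0,V_2,V_3,\mathbf X)$ be finite-valued and independent of $\mathbf Z$, with $\mathsf E\|\mathbf X\|^2\le nP$. Assume that $V_2$ and $V_3$ are conditionally independent given $V_0$, and define*

$$\begin{aligned}
f_0(\gamma)&=\tfrac1n I(\mathbf X;\mathbf Y_\gamma|V_0), & f_1(\gamma)&=\tfrac1n I(\mathbf X;\mathbf Y_\gamma|V_0,V_2,V_3),\\
f_2(\gamma)&=\tfrac1n I(\mathbf X;\mathbf Y_\gamma|V_0,V_2), & f_3(\gamma)&=\tfrac1n I(\mathbf X;\mathbf Y_\gamma|V_0,V_3).
\end{aligned}\tag{4}$$

*Then for any $\gamma_1\ge\gamma_2\ge\gamma_3>0$ there is a $\theta\in\Theta$ such that*

$$f_j(\gamma_j)=g_j(\gamma_j),\qquad f_0(\gamma_j)\le g_0(\gamma_j),\qquad j=2,3,\tag{5}$$

$$f_i(\gamma_1)\le g_i(\gamma_1),\qquad i=0,1,2,3.\tag{6}$$

The proof invokes independence at an SNR that need not belong to any receiver. In this respect it resembles the auxiliary-receiver bounds of Gohari and Nair [7].

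Our application is the Gaussian broadcast channel in which the receivers know some of the messages in advance. Tuncel [8] solved the case in which every receiver wants everything it does not know. The two-receiver Gaussian problem was solved by Wu [9]; see also Kramer and Shamai [10]. For three receivers, Yoo, Liu and Xue [11] found the capacity region to within a constant gap.

Later work concentrated on three private messages, for which there are 64 side-information configurations. Sima and Chen [12] combined network coding with dirty-paper coding and settled 46 of them. Asadi, Ong and Johnson [13] settled 52 and gave non-matching bounds for the other twelve. To our knowledge these twelve have remained open. The noiseless counterpart, index coding with three decoders, was solved by Unal and Wagner [14]. We use Theorem 1 to determine the three-receiver Gaussian capacity region for every configuration, with messages demanded by and known to arbitrary subsets of the receivers.

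Section II states the capacity results. Section III proves Theorem 1, Section IV proves the capacity theorem, and Section V concludes. The coding scheme and the evaluation of an example are given in the appendices.

## II. Summary of Main Results

Logarithms are natural, boldface denotes $n$-vectors, and $x^+=\max\{x,0\}$.

### A. The Gaussian Broadcast Channel with Receiver Message Side Information

Receiver $j\in\{1,2,3\}$ observes $\sqrt{\gamma_j}\,\mathbf X+\mathbf Z_j$, where $\mathbf Z_j$ is standard Gaussian and $\gamma_1\ge\gamma_2\ge\gamma_3>0$. Every codeword satisfies $\|\mathbf x\|^2\le nP$.

Each message has a *type* $s=s_1s_2s_3$. The letter $s_j$ is $\mathsf d$ if receiver $j$ demands the message, $\mathsf k$ if it knows the message in advance, and $\mathsf o$ otherwise. At least one letter is $\mathsf d$, so there are 19 types. Messages of the same type can be merged, so we take one message $W_s$ of each type. The messages are independent, and $W_s$ is a uniform string of $\lceil nR_s/\log 2\rceil$ bits.

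A rate tuple $(R_s)$ is achievable if all demands can be met with average error probability tending to zero. The capacity region is the closure of the set of achievable tuples. Any particular configuration is obtained by setting the other rates to zero.

We sort the messages into four groups according to which of receivers 2 and 3 hold them after decoding.

| Group | Held by | Types |
|---|---|---|
| $V_1$ | neither | $\mathsf{doo}$ |
| $V_2$ | receiver 2 only | $\mathsf{dko},\mathsf{ddo},\mathsf{kdo},\mathsf{odo}$ |
| $V_3$ | receiver 3 only | $\mathsf{dok},\mathsf{dod},\mathsf{kod},\mathsf{ood}$ |
| $V_0$ | both | the remaining ten |

Define

$$\begin{aligned}
A_0&=R_{\mathsf{dkk}}+R_{\mathsf{ddd}}+R_{\mathsf{ddk}}+R_{\mathsf{dkd}}+R_{\mathsf{odd}}+\max\{R_{\mathsf{odk}},R_{\mathsf{okd}}\}, & A_1&=R_{\mathsf{doo}},\\
A_2&=R_{\mathsf{dko}}+R_{\mathsf{ddo}}+R_{\mathsf{odo}}, & B_2&=R_{\mathsf{ddo}}+R_{\mathsf{kdo}}+R_{\mathsf{odo}},\\
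A_3&=R_{\mathsf{dok}}+R_{\mathsf{dod}}+R_{\mathsf{ood}}, & B_3&=R_{\mathsf{dod}}+R_{\mathsf{kod}}+R_{\mathsf{ood}}.
\end{aligned}\tag{7}$$

Thus $A_i$ is the rate in group $i$ that receiver 1 does not know, except that $A_0$ omits the smaller of $R_{\mathsf{odk}}$ and $R_{\mathsf{okd}}$. For $j=2,3$, $B_j$ is the rate in group $j$ that receiver $j$ demands. Let $D_j=\sum_{s:s_j=\mathsf d}R_s$ be the total rate that receiver $j$ demands.

### B. The Capacity Region

**Theorem 2.** *The capacity region is the set of nonnegative tuples $(R_s)$ such that, for some $\theta\in\Theta$,*

$$A_1\le g_1(\gamma_1),\tag{8a}$$

$$A_1+A_2\le g_3(\gamma_1),\tag{8b}$$

$$A_1+A_3\le g_2(\gamma_1),\tag{8c}$$

$$A_1+A_2+A_3\le g_0(\gamma_1),\tag{8d}$$

$$A_0+A_1+A_2+A_3\le \mathsf C(\gamma_1P),\tag{8e}$$

$$B_j\le g_0(\gamma_j)-g_j(\gamma_j),\qquad j=2,3,\tag{8f}$$

$$D_j\le \mathsf C(\gamma_jP)-g_j(\gamma_j),\qquad j=2,3.\tag{8g}$$

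All 64 private-message configurations are special cases. For the configuration described in the introduction, the parameters can be almost entirely eliminated.

**Corollary 1.** *Let $\gamma_1>\gamma_2>\gamma_3$. Suppose that receiver $i$ demands a private message $W_i$ of rate $R_i$, that receiver 3 knows $W_1$, and that there is no other side information. Then a nonnegative triple $(R_1,R_2,R_3)$ lies in the capacity region if and only if there is a $b\in[0,P]$ such that $R_3\le\mathsf C(\gamma_3P)-\mathsf C(\gamma_3b)$ and*

$$(\gamma_1-\gamma_2)\frac{1+P\gamma}{1+b\gamma}+(\gamma_2-\gamma)e^{2(R_1+R_3)}\le(\gamma_1-\gamma)(1+P\gamma_2)e^{-2R_2}\tag{9}$$

*for every $\gamma\in\{0\}\cup[\gamma_3,\gamma_2]$.*

The constraint at $\gamma=0$ is Bergmans's bound for the pair $(R_1+R_3,R_2)$. The others correspond to auxiliary SNRs between receivers 3 and 2. Corollary 1 is proved in Appendix B.

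## III. Proof of Theorem 1

Put $N_i=e^{2f_i}$. We look for affine functions $L_i(\gamma)=e^{2g_i(\gamma)}=e^{2\beta_i}(1+K_i\gamma)$ that bound the $N_i$ as required by (5) and (6).

*Step 1: Properties of the entropy powers.* Let $V$ be one of the conditioning variables in (4), let $f$ be the corresponding function, and let $\boldsymbol\Sigma$ be the covariance matrix of $\mathbf X$ under its posterior law given $(\mathbf Y_\gamma,V)$. The derivative formulas for mutual information [15] and for the MMSE [16, Theorem 2] give

$$f'=\frac1{2n}\mathsf E\operatorname{Tr}\boldsymbol\Sigma,\qquad f''=-\frac1{2n}\mathsf E\operatorname{Tr}\boldsymbol\Sigma^2 .$$

By the Cauchy–Schwarz inequality,

$$(e^{2f})''=e^{2f}\Big[\Big(\frac1n\mathsf E\operatorname{Tr}\boldsymbol\Sigma\Big)^2-\frac1n\mathsf E\operatorname{Tr}\boldsymbol\Sigma^2\Big]\le0,$$

which is (1). Hence each $N_i$ is concave, nondecreasing and differentiable, with $N_i(0)=1$. The power constraint gives $N_i(\gamma)\le1+P\gamma$.

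Next, $n(f_2-f_1)=I(V_3;\mathbf Y_\gamma|V_0,V_2)$ is nonnegative and nondecreasing in $\gamma$. The same holds with 2 and 3 exchanged. Therefore

$$N_j/N_1\ \text{ is nondecreasing and at least }1,\qquad j=2,3.\tag{10}$$

Finally, conditional independence gives $I(V_2;\mathbf Y_\gamma|V_0)\le I(V_2;\mathbf Y_\gamma|V_0,V_3)$. This says $f_0-f_2\le f_3-f_1$, that is,

$$N_0N_1\le N_2N_3\quad\text{at every }\gamma\ge0.\tag{11}$$

*Step 2: Choosing $L_1$, $L_2$ and $L_3$.* Define $K_1\in[0,P]$ by $1+K_1\gamma_1=N_1(\gamma_1)$, and put $L_1(\gamma)=1+K_1\gamma$. By concavity, $L_1\le N_1$ on $[0,\gamma_1]$.

For $j=2,3$, the tangent to $N_j$ at $\gamma_j$ lies above $N_j$ and has nonnegative slope. It therefore has the form $e^{2\beta}(1+K\gamma)$ with $\beta,K\ge0$. If $K\ge K_1$, let $L_j$ be this tangent. Otherwise let

$$L_j=\frac{N_j(\gamma_j)}{L_1(\gamma_j)}\,L_1 ,$$

where the constant factor is at least 1 because $N_j\ge N_1\ge L_1$. In both cases

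$$L_j(\gamma)=e^{2\beta_j}(1+K_j\gamma),\qquad \beta_j\ge0,\qquad K_j\ge K_1,\qquad L_j(\gamma_j)=N_j(\gamma_j).$$

Since $N_j(\gamma_j)\le1+P\gamma_j$, we also have $K_j\le P$. We claim that

$$N_j\le L_j\ \text{ on }[\gamma_j,\gamma_1],\qquad \frac{N_j}{N_1}\le\frac{L_j}{L_1}\ \text{ on }[0,\gamma_1].\tag{12}$$

In the first case $N_j\le L_j$ everywhere, and both claims follow. In the second case $L_j$ meets the tangent at $\gamma_j$ and is steeper. This gives the first claim, and hence the second on $[\gamma_j,\gamma_1]$. For $\gamma\le\gamma_j$, (10) gives

$$\frac{N_j(\gamma)}{N_1(\gamma)}\le\frac{N_j(\gamma_j)}{N_1(\gamma_j)}\le\frac{N_j(\gamma_j)}{L_1(\gamma_j)}=\frac{L_j(\gamma)}{L_1(\gamma)}.$$

We have now established the equalities in (5), and (6) for $i=1,2,3$.

*Step 3: Choosing the auxiliary SNR.* Let $\Pi=L_2L_3/L_1$. By (11) and (12), $N_0\le N_3L_2/L_1$ on $[0,\gamma_1]$. Hence $N_0\le\Pi$ on $[\gamma_3,\gamma_1]$. If $L_3$ is the tangent, this bound holds on all of $[0,\gamma_1]$.

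For $\rho\ge0$, consider the line

$$H_\rho(\gamma)=e^{2\beta_2+2\beta_3}\Big[(1-\rho^2)(1+K_1\gamma)+\big(k_2+k_3+2\rho\sqrt{k_2k_3}\big)\gamma\Big].$$

For $\rho<1$ it equals $e^{2\beta_0}(1+K_0\gamma)$, with $\beta_0$ and $K_0$ defined as in (2). Substituting $1+K_j\gamma=(1+K_1\gamma)+k_j\gamma$ into $\Pi$ gives

$$\Pi(\gamma)-H_\rho(\gamma)=e^{2\beta_2+2\beta_3}\,\frac{\big[\rho(1+K_1\gamma)-\sqrt{k_2k_3}\,\gamma\big]^2}{1+K_1\gamma}.\tag{13}$$

We show that some $\rho\ge0$ satisfies

$$H_\rho(0)\ge1\qquad\text{and}\qquad H_\rho\ge N_0\ \text{ on }[\gamma_3,\gamma_1].\tag{14}$$

If $k_3=0$, then $\Pi=H_0$ by (13), and $\rho=0$ works.

If $k_3>0$, then $L_3$ is the tangent, so $N_0\le\Pi$ on $[0,\gamma_1]$. Let $\gamma^*$ minimize $\Pi-N_0$ on this interval, and take

$$\rho=\frac{\sqrt{k_2k_3}\,\gamma^*}{1+K_1\gamma^*}.$$

By (13), $H_\rho$ is tangent to $\Pi$ at $\gamma^*$. The convex function $H_\rho-N_0$ thus has the same value and derivative at $\gamma^*$ as $\Pi-N_0$. It satisfies the same first-order optimality condition there, including when $\gamma^*$ is an endpoint. Hence $\gamma^*$ minimizes $H_\rho-N_0$ on $[0,\gamma_1]$, and the minimum is nonnegative. Since $N_0(0)=1$, this proves (14).

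The first part of (14) forces $\rho<1$ and $\beta_0\ge0$. The second part gives $f_0(\gamma_j)\le g_0(\gamma_j)$ for $j=1,2,3$.

*Step 4: Enforcing the power constraint.* If $K_0\le P$, the proof is complete. Otherwise decrease $\rho$ until $K_0=P$ or $\rho=0$. This can only increase $\beta_0$.

If $K_0>P$ still holds at $\rho=0$, then $K_2+K_3-K_1>P$. In that case increase $K_1$ to $K_2+K_3-P$, which is at most $\min\{K_2,K_3\}$.

Either way we end with $K_0=P$ and $\beta_0\ge0$, so that $g_0(\gamma)\ge\mathsf C(\gamma P)\ge f_0(\gamma)$ for all $\gamma$. The functions $g_2$ and $g_3$ are unchanged, and $g_1$ has not decreased. This proves Theorem 1. ∎

## IV. Proof of Theorem 2

Achievability is proved in Appendix A. For the converse, take a sequence of codes with rates $(R_s)$ and vanishing error probability. Define $f_0,\dots,f_3$ by (4), with $V_0,V_2,V_3$ the message groups of Section II-A. Below, $\epsilon_n\to0$.

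*Step 1: What receiver 1 can decode.* Receiver 1 can simulate the output of either other receiver by scaling its own output and adding noise. Suppose that it is also given $W_{\mathsf{odk}}$. After decoding its own demands, it holds every message with $s_1\ne\mathsf o$.

The only message with $s_1=\mathsf o$ in the side information of receiver 3 is $W_{\mathsf{odk}}$. So receiver 1 can run decoder 3, and in particular it obtains $W_{\mathsf{okd}}$. This is the only message with $s_1=\mathsf o$ in the side information of receiver 2, so receiver 1 can then run decoder 2.

Every message is demanded by some receiver. Hence receiver 1 recovers all messages, with error probability at most the sum of the three original error probabilities. The same holds if it is given $W_{\mathsf{okd}}$ instead of $W_{\mathsf{odk}}$.

*Step 2: Multi-letter bounds.* Let $\mathcal S$ be a set of types that contains the side information of receiver 1 and at least one of $\mathsf{odk}$ and $\mathsf{okd}$. By Step 1 and Fano's inequality,

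$$\sum_{s\notin\mathcal S}R_s\le\frac1nI(\mathbf X;\mathbf Y_{\gamma_1}|W_{\mathcal S})+\epsilon_n.$$

Removing messages from the conditioning can only increase the right side, because $W_{\mathcal S}\to\mathbf X\to\mathbf Y_{\gamma_1}$ is a Markov chain.

Let $\mathcal S$ consist of the side information of receiver 1 together with, in turn, $(V_0,V_2,V_3)$, $(V_0,V_3)$, $(V_0,V_2)$, $V_0$, and the lower-rate one of $W_{\mathsf{odk}}$ and $W_{\mathsf{okd}}$. We obtain

$$\begin{aligned}
A_1&\le f_1(\gamma_1)+\epsilon_n,\\
A_1+A_2&\le f_3(\gamma_1)+\epsilon_n,\\
A_1+A_3&\le f_2(\gamma_1)+\epsilon_n,\\
A_1+A_2+A_3&\le f_0(\gamma_1)+\epsilon_n,\\
A_0+A_1+A_2+A_3&\le\mathsf C(\gamma_1P)+\epsilon_n.
\end{aligned}\tag{15}$$

For $j=2,3$, the side information $E_j$ of receiver $j$ and its demands together make up $(V_0,V_j)$. Fano's inequality and the chain rule give

$$\begin{aligned}
B_j-\epsilon_n&\le\tfrac1nI(V_j;\mathbf Y_{\gamma_j}|V_0,E_j)\le\tfrac1nI(V_j;\mathbf Y_{\gamma_j}|V_0)=f_0(\gamma_j)-f_j(\gamma_j),\\
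D_j-\epsilon_n&\le\tfrac1nI(V_0,V_j;\mathbf Y_{\gamma_j}|E_j)\le\tfrac1nI(V_0,V_j;\mathbf Y_{\gamma_j})\le\mathsf C(\gamma_jP)-f_j(\gamma_j).
\end{aligned}\tag{16}$$

*Step 3: Applying Theorem 1.* The message groups are independent, so Theorem 1 applies. Substituting (5) and (6) into (15) and (16) shows that (8) holds to within $\epsilon_n$ for some $\theta_n\in\Theta$.

By (5), $\beta_j\le\mathsf C(\gamma_jP)$ for $j=2,3$. The condition $\beta_0\ge0$ then keeps $\rho$ away from 1, and every $K_i$ is at most $K_0\le P$. So the $\theta_n$ lie in a compact subset of $\Theta$, and any limit point satisfies (8). The same compactness, with (8g) bounding $\beta_2$ and $\beta_3$, shows that the region (8) is closed. ∎

## V. Conclusions

Costa's EPI makes each conditional entropy power a concave function of the SNR, and independence of the messages links four such functions at every SNR. These facts lead to a single extremal inequality, which determines the capacity region of the three-receiver scalar Gaussian broadcast channel for all demands and all message side information.

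The converse uses the fact that, with three receivers, the strongest can recover every message once it is given one of two particular messages. Four or more receivers, and vector channels, are not covered.

## Appendix A: Achievability Proof for Theorem 2

The scheme is Marton coding [17] with a common layer and a refinement layer. Messages are multiplexed within each layer, so that each receiver benefits from what it knows, as in [8], [12], [13]. Fix rates and a $\theta\in\Theta$ satisfying (8).

*Preprocessing.* Take the shorter of $W_{\mathsf{odk}}$ and $W_{\mathsf{okd}}$ and a prefix of the other of the same length. Replace these two strings by their bitwise sum, treated as a message of type $\mathsf{odd}$. The leftover bits keep their type. Receivers 2 and 3 recover their original demands from the new ones, and $B_j$ and $D_j$ are unchanged. Now $A_i$ is exactly the rate in group $i$ that receiver 1 does not know, for every $i$. Receiver 1 will decode all groups.

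*Auxiliary variables.* Let $U_0,\dots,U_3$ be jointly Gaussian and standard. They are independent except that $U_2$ and $U_3$ have correlation $\rho$. Put

$$X=\sqrt{P-K_0}\,U_0+\sqrt{K_1}\,U_1+\sqrt{\frac{k_3}{1-\rho^2}}\,U_2+\sqrt{\frac{k_2}{1-\rho^2}}\,U_3.\tag{17}$$

Then $\operatorname{Var}X=P$, and

$$\operatorname{Var}(X|U_0)=K_0,\qquad \operatorname{Var}(X|U_0,U_j)=K_j\ \ (j=2,3),\qquad \operatorname{Var}(X|U_0,U_2,U_3)=K_1.$$

Write $J=I(U_2;U_3)=-\frac12\log(1-\rho^2)$.

*Rate splitting.* Choose $t_2$ and $t_3$ with $t_2+t_3=\beta_0$ and

$$[A_1+A_2-\mathsf C(\gamma_1K_0)]^+\le t_2\le\beta_3,\qquad [A_1+A_3-\mathsf C(\gamma_1K_0)]^+\le t_3\le\beta_2.\tag{18}$$

Such a choice exists for the following reasons.

- Both intervals are nonempty by (8b), (8c) and $K_2,K_3\le K_0$.
- The upper endpoints sum to at least $\beta_0$.
- The lower endpoints sum to at most $\beta_0$, by (8d), $\beta_0\ge0$ and $A_1\le\mathsf C(\gamma_1K_0)$.

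Put $r_2=\beta_2-t_3$ and $r_3=\beta_3-t_2$. These are nonnegative and sum to $J$.

*Codebook generation.* For $j=2,3$, let $h_j$ be a uniformly random function from the values $v_j$ of group $j$ to a set of size $\lceil e^{nt_j}\rceil$. A *common index* is a triple $w=(v_0,\eta_2,\eta_3)$ with $\eta_j$ in the range of $h_j$. Draw the following codewords independently, with i.i.d. standard Gaussian entries:

- $\mathbf u_0(w)$ for every common index $w$;
- $\mathbf u_j(w,v_j,l_j)$ for $j=2,3$, every $w$ and $v_j$, and $1\le l_j\le\lceil e^{nr_j}\rceil$;
- $\mathbf u_1(v_0,v_1,v_2,v_3)$ for every message tuple.

*Encoding.* Set $w=(v_0,h_2(v_2),h_3(v_3))$. Following the stochastic selection method of [18], choose $(l_2,l_3)$ with probability proportional to

$$\xi(l_2,l_3)=\frac{p(\mathbf u_2,\mathbf u_3)}{p(\mathbf u_2)\,p(\mathbf u_3)},$$

where $\mathbf u_j=\mathbf u_j(w,v_j,l_j)$ and $p$ denotes the i.i.d. densities of $U_2$ and $U_3$. Send the combination (17) of the four selected codewords, or zero if it violates the power constraint.

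*Decoding.* Receiver $j\in\{2,3\}$ looks for the unique $(v_0,v_j)$, consistent with its side information, such that $(\mathbf u_0,\mathbf u_j)$ is jointly typical with its output for some $l_j$ and some value of the other hash. Receiver 1 looks for the unique message tuple, consistent with its side information, such that all four codewords are jointly typical with its output for some $(l_2,l_3)$.

*Error probability analysis.* Consider the *ideal law* under which $(l_2,l_3)$ is uniform, the selected pair is i.i.d. as $(U_2,U_3)$, and all other codewords are independent as before. Its $L^1$ distance from the actual law is $\mathsf E|\bar\xi-1|$, where $\bar\xi$ is the average of $\xi$ over all index pairs.

This distance vanishes if $r_2+r_3=J+\epsilon$ with $\epsilon>0$. To see this, let $\xi'=\xi\,\mathbf 1\{\xi\le e^{n(J+\epsilon/2)}\}$, with average $\bar\xi'$. The law of large numbers gives $\mathsf E\xi'\to1$. Given either of its two codewords, $\xi'$ has conditional mean at most 1, so terms with distinct index pairs have product mean at most 1. Therefore $\mathsf E(\bar\xi')^2\le1+e^{-n\epsilon/2}$. It follows that $\bar\xi'\to1$ in $L^2$ and $\bar\xi\to1$ in $L^1$.

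We may thus work under the ideal law, where the transmitted codewords are jointly typical with each output with probability tending to one. Classify the candidates that carry a wrong message by which of their codewords are *fresh*, meaning different from the transmitted ones. Fresh codewords are independent of one another and of everything transmitted. A wrong value $v_j$ has the correct hash with probability at most $e^{-nt_j}$.

The table bounds the exponent of the expected number of candidates in each class. It also gives the exponent with which the probability of joint typicality decays, from the standard estimates for weakly typical sets [19].

| Receiver | Fresh codewords | Number of candidates | Typicality exponent |
|---|---|---|---|
| $j=2,3$ | $\mathbf u_j$ | $B_j-t_j+r_j=B_j+\beta_j-\beta_0$ | $\mathsf C(\gamma_jK_0)-\mathsf C(\gamma_jK_j)$ |
| $j=2,3$ | $\mathbf u_0,\mathbf u_j$ | $D_j+t_{5-j}+r_j=D_j+\beta_j$ | $\mathsf C(\gamma_jP)-\mathsf C(\gamma_jK_j)$ |
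| 1 | $\mathbf u_1$ | $A_1$ | $\mathsf C(\gamma_1K_1)$ |
| 1 | $\mathbf u_1,\mathbf u_2$ | $A_1+(A_2-t_2)^++r_2$ | $J+\mathsf C(\gamma_1K_3)$ |
| 1 | $\mathbf u_1,\mathbf u_3$ | $A_1+(A_3-t_3)^++r_3$ | $J+\mathsf C(\gamma_1K_2)$ |
| 1 | $\mathbf u_1,\mathbf u_2,\mathbf u_3$ | $A_1+(A_2-t_2)^++(A_3-t_3)^++J$ | $J+\mathsf C(\gamma_1K_0)$ |
| 1 | all four | $A_0+A_1+A_2+A_3+J$ | $J+\mathsf C(\gamma_1P)$ |

In every row the third entry is at most the fourth.

- Rows 1, 2, 3 and 7 are (8f), (8g), (8a) and (8e), respectively.
- Since $J-r_2=\beta_3-t_2$, row 4 follows from (8b) if $A_2\ge t_2$, and from (8a) otherwise. Row 5 is symmetric.
- Row 6 follows from (8d) if both positive parts are nonzero, from (18) if exactly one is, and from (8a) if neither is.

It remains to make these inequalities strict. Split rows 3–6 according to the nonempty set $\mathcal E\subseteq\{1,2,3\}$ of wrong groups. The count exponent of such a subclass is $\sum_{i\in\mathcal E}(A_i-t_i)$, with $t_1=0$, plus the rates $r_j$ of the fresh Marton codewords. This is at most the table entry.

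Every class or subclass that can occur now has a positive message rate in its count. Multiplying all message rates by a factor less than one, with $t_j$ and $r_j$ fixed, therefore makes every relevant inequality strict. We can then increase $r_2$ by a small $\epsilon$, and shrink the coefficients in (17) slightly so that the power constraint holds with probability tending to one.

The error probability averaged over the ensemble vanishes. Fixing the codebook, the hash functions and the encoder's randomness gives a deterministic code. Letting the factor tend to one completes the proof. ∎

## Appendix B: Proof of Corollary 1

The three messages have types $\mathsf{dok}$, $\mathsf{odo}$ and $\mathsf{ood}$. Hence

$$A_0=A_1=0,\qquad A_2=B_2=D_2=R_2,\qquad A_3=R_1+R_3,\qquad B_3=D_3=R_3.$$

Write $\Gamma=\{0\}\cup[\gamma_3,\gamma_2]$, $v=(1+P\gamma_2)e^{-2R_2}$ and $\phi(\gamma)=(1+P\gamma)/(1+b\gamma)$.

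*Necessity.* Let $\theta$ satisfy (8), and put $L_i=e^{2g_i}$. Define $b$ by $1+b\gamma_3=L_3(\gamma_3)$. By (8g), $b\in[0,P]$ and $R_3\le\mathsf C(\gamma_3P)-\mathsf C(\gamma_3b)$. Since $L_3(0)\ge1$, we have $L_3(\gamma)\le1+b\gamma$ for $\gamma\ge\gamma_3$.

Let $\lambda=\max\{1,(1+P\gamma_2)/L_0(\gamma_2)\}$ and $\ell=\lambda L_2$. Since $K_0\le P$, we have $\lambda L_0(\gamma)\ge1+P\gamma$ on $[0,\gamma_2]$. By (13), $L_2L_3\ge L_0$. Together with $\ell(0)\ge1$, these facts give $\ell\ge\phi$ on $\Gamma$.

Moreover, $\ell(\gamma_1)\ge e^{2(R_1+R_3)}$ by (8c), and $\ell(\gamma_2)\le v$ by (8f) and (8g). Because $\ell$ is affine,

$$(\gamma_1-\gamma_2)\ell(\gamma)+(\gamma_2-\gamma)\ell(\gamma_1)=(\gamma_1-\gamma)\ell(\gamma_2),$$

and (9) follows.

*Sufficiency.* The function $\phi$ is concave and nondecreasing, and (9) at $\gamma_2$ gives $\phi(\gamma_2)\le v$. Let $L_2$ be the steepest line through $(\gamma_2,v)$ that lies above $\phi$ on $\Gamma$. Then $L_2(\gamma)=e^{2\beta_2}(1+K_2\gamma)$ with $\beta_2\ge0$ and $0\le K_2\le P$. By (9), $L_2(\gamma_1)\ge e^{2(R_1+R_3)}$.

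The line $L_2$ touches $\phi$ at some $\gamma^*\in\Gamma$, where the contact is tangential if $\gamma^*>\gamma_3$. The function $\psi(\gamma)=(1+P\gamma)/L_2(\gamma)$ is concave and nondecreasing, and it is at most $1+b\gamma$ on $\Gamma$. Let $L_3$ be its tangent at $\max\{\gamma^*,\gamma_3\}$. There are three cases.

- If $\gamma^*>\gamma_3$, then $L_3(\gamma)=1+b\gamma$.
- If $\gamma^*=\gamma_3$, then $\psi(\gamma_3)=1+b\gamma_3$ and $\psi'(\gamma_3)\le b$.
- If $\gamma^*=0$, then $\psi(0)=1$.

In each case $L_3(0)\ge1$ and $L_3(\gamma_3)\le1+b\gamma_3$, and we write $L_3(\gamma)=e^{2\beta_3}(1+K_3\gamma)$.

Take $K_1=0$. The line $1+P\gamma$ is tangent to $L_2L_3$, so by (13) it equals $H_\rho$ for some $\rho\in[0,1)$. This defines a $\theta\in\Theta$ with $K_0=P$ and $\beta_0=0$.

Conditions (8a), (8c), (8f) and (8g) hold by construction. Condition (8b) holds because $R_2=g_0(\gamma_2)-g_2(\gamma_2)\le g_3(\gamma_2)\le g_3(\gamma_1)$. Since $g_0-g_2$ is nondecreasing, $R_2\le g_0(\gamma_1)-g_2(\gamma_1)$. Adding (8c) gives (8d) and (8e). ∎
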